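\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IQ{{\mathbb Q}}
\def\bA{{\bf A}}
\def\cV{{\mathcal V}}
\def\conv{{\rm conv}\,}
\def\Re{{\rm Re}\,}

\title{Universality of joint higher rank numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank-$k$ numerical range of one matrix is convex, and that of one normal matrix is a polygon which can be read off from the eigenvalues. Quantum error correction requires the joint rank-$k$ numerical range of several matrices, for which no description has been known. It is shown that, for each $k\ge 3$, the joint rank-$k$ numerical ranges of commuting Hermitian matrices are, up to affine embedding, exactly the compact semialgebraic sets. If $k$ is allowed to grow, such a set in $\IR^r$ is obtained from $r+3$ Hermitian matrices, and from $r+4$ commuting ones when it is defined over $\IQ$. Deciding whether the range is non-empty is complete for the existential theory of the reals, already for three Hermitian matrices and for two commuting normal matrices. In the same two cases, it is undecidable whether $\Lambda_{kL}(\bA\otimes I_L)$ is non-empty for some $L$; here the numbers three and two are best possible. In particular, both hardness statements apply to the existence of codes for quantum channels with only two error operators.
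\end{abstract}

\begin{AMS}
{15A60, 14P10, 68Q17, 81P73}
\end{AMS}

\section{Introduction}

Denote by $M_n$ the set of $n\times n$ complex matrices. For $\bA=(A_1,\dots,A_m)$ with $A_j\in M_n$, the {\em joint rank-$k$ numerical range} is
$$\Lambda_k(\bA)=\{\lambda\in\IC^m:\ X^*A_jX=\lambda_jI_k \hbox{ for all $j$, for some $X$ with } X^*X=I_k\}.$$
It lies in $\IR^m$ if the matrices are Hermitian. By taking real and imaginary parts, one identifies $m$ matrices with $2m$ Hermitian matrices, and $m$ commuting normal matrices with $2m$ commuting Hermitian matrices.

These sets come from quantum information theory. A {\em quantum channel} is a map $\rho\mapsto\sum_jE_j\rho E_j^*$ whose {\em error operators} $E_j$, which may be rectangular, satisfy $\sum_jE_j^*E_j=I$. By the theorem of Knill and Laflamme \cite{KL}, the channel has an error correcting code of dimension $k$ exactly when the matrices $E_i^*E_j$ have a non-empty joint rank-$k$ numerical range.

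For one matrix the theory is complete. Li and Sze \cite{LS} proved that
\begin{equation}\label{LS}
\Lambda_k(A)=\bigcap_{\xi\in[0,2\pi)}\{\mu\in\IC:\Re(e^{-i\xi}\mu)\le\lambda_k(\Re(e^{-i\xi}A))\},
\end{equation}
where $\lambda_k$ stands for the $k$th largest eigenvalue. For normal $A$ with eigenvalues $a_1,\dots,a_n$, this gives the formula
\begin{equation}\label{normal}
\Lambda_k(A)=\bigcap_{|J|=n-k+1}\conv\{a_j:j\in J\}
\end{equation}
conjectured in \cite{CHKZ}. Gau, Li, Poon and Sze \cite{GLPS} gave an efficient algorithm for this polygon. They also solved the inverse problem of realizing a given polygon by a normal matrix of least size. Their motivation was the study of channels with several commuting normal error operators.

For several matrices, most of the known results concern large $n$. The range of $m$ Hermitian matrices is non-empty if $n\ge(k-1)(m+1)^2$ and star-shaped for still larger $n$, but it need not be convex; see \cite{KLV,LP}. Weaver \cite{W} conjectured that $n>(k-1)(m+1)$ ensures non-emptiness. Zhang \cite{Z} recently showed that $n\ge k(m+1)-1$ does, and Liu \cite{Liu} proved the conjecture for $k=2$. The geometry of the range for families of Pauli operators is studied in \cite{GSHZ,SCPZ}. Two basic questions have remained, even for commuting normal matrices. Which sets are joint rank-$k$ numerical ranges? And is there an analog of (\ref{LS}) or (\ref{normal}) which tells whether a given channel has a code?

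In this paper, we answer the first question up to affine embedding, and we answer the second in the negative. Section 2 contains the basic constructions. In Section 3 we show that, for each $k\ge3$, a set $S\subseteq\IR^r$ satisfies $S\times\{0\}=\Lambda_k(\bA)$ for some commuting Hermitian matrices if and only if $S$ is compact and semialgebraic. This fails for $k\le2$. In Section 4 we show that the number of matrices need not depend on the complexity of $S$. For suitable $k$, one needs only $r+3$ Hermitian matrices, or $r+4$ commuting ones if $S$ is defined over $\IQ$. Thus three commuting normal matrices already produce all such planar sets. In Section 5 we prove that deciding whether $\Lambda_k(\bA)\ne\emptyset$ is as hard as solving real polynomial systems, for three Hermitian matrices and also for two commuting normal matrices. In both cases no algorithm decides whether $\Lambda_{kL}(\bA\otimes I_L)\neq\emptyset$ for some $L$. On the other hand, (\ref{LS}) gives $\Lambda_{kL}(A\otimes I_L)=\Lambda_k(A)$ for one matrix. So the known theory breaks down as soon as one Hermitian matrix is added to (\ref{LS}), or one commuting normal matrix to (\ref{normal}).

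The encoding of polynomial equations in Section 3 follows the method of von Staudt and Mn\"ev \cite{Mn}, which Herrmann and Ziegler \cite{HZ} used for subspaces with orthogonality. We also use configurations of vectors due to Kochen and Specker \cite{KS} and to Yu and Oh \cite{YO}. The undecidability rests on a theorem of Slofstra \cite{Sl}; see \cite{F} for a related result on systems of projections. The main new step is in Section 4, where an arbitrary number of matrix equations is replaced by four, or by five diagonal ones.

\section{Construction of joint higher rank numerical ranges}

A subset of $\IR^r$ is {\em semialgebraic} if it is described by a finite Boolean combination of polynomial inequalities. It is {\em defined over $\IQ$} if the polynomials can be given rational coefficients. By the Tarski--Seidenberg theorem, both classes of sets are closed under projection; see \cite{BCR}. We begin with some necessary conditions.

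\smallskip
\begin{proposition}\label{necessary}
For Hermitian $A_1,\dots,A_m$, the set $\Lambda_k(\bA)$ is compact and semialgebraic. If the matrices commute, then $\Lambda_1(\bA)$ is a polytope and $\Lambda_2(\bA)$ is empty or path connected.
\end{proposition}

\smallskip
\begin{proof}
The range is a polynomial image of a compact real algebraic set, which gives the first assertion. Now let the $A_j$ be diagonal, and let $a_i\in\IR^m$ list their $i$th diagonal entries. Then $\Lambda_1(\bA)=\conv\{a_1,\dots,a_n\}$.

Let $k=2$ and let $x_i$ be the rows of $X$. The matrices $x_i^*x_i$ are precisely those of the form $|v_i|I_2+v_i\cdot\sigma$, where $v_i\in\IR^3$ and $\sigma$ is the triple of Pauli matrices. Hence $\Lambda_2(\bA)$ consists of the points $\sum_i|v_i|a_i$ with
$$\sum_iv_i=0,\qquad \sum_ia_i\otimes v_i=0,\qquad \sum_i|v_i|=1.$$
The first two conditions define a real vector space whose dimension is divisible by three. Its unit sphere is empty or path connected.
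\end{proof}

\smallskip
It is convenient to drop the normalization $X^*X=I_k$. A {\em system} is a list $H_0,\dots,H_m\in M_n$ of Hermitian matrices of which some real linear combination is positive definite. A {\em solution} is a nonzero $n\times k$ matrix $X$ such that $X^*H_jX=\mu_jI_k$ for all $j$, with some $\mu_j\in\IR$. The solutions depend only on the span of the $H_j$, so we may arrange that $H_0$ is positive definite. For $A_j=H_0^{-1/2}H_jH_0^{-1/2}$ we then have
\begin{equation}\label{homog}
\Lambda_k(A_1,\dots,A_m)=\{(\mu_1,\dots,\mu_m)/\mu_0: X\hbox{ is a solution}\}.
\end{equation}
If the $H_j$ are diagonal, so are the $A_j$.

We shall specify a system by splitting $X$ into blocks of rows and listing the expressions $X^*H_jX$. A system is called {\em anchored} if there are constants $c_j$ such that each solution is a positive multiple of one with $X^*H_jX=c_jI_k$ for all $j$. Solutions of the latter kind are called {\em normalized}.

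\smallskip
\begin{example}\rm
Let $k=3$, let $X$ have rows $x_1,\dots,x_5$, and take the expressions
$$x_1^*x_1+x_2^*x_2+x_3^*x_3,\qquad x_3^*x_3+x_4^*x_4+x_5^*x_5.$$
A square matrix $Y$ with $Y^*Y=\mu I$ also satisfies $YY^*=\mu I$. So in a solution both scalars equal $\|x_3\|^2$, and the system is anchored. Its normalized solutions are the pairs of orthonormal bases with a common vector. The range (\ref{homog}) is a point, although the number $\|x_1^*x_1+x_4^*x_4\|=1+|x_1x_4^*|$ varies among the solutions.
\end{example}

\smallskip
Here and below, $\|\cdot\|$ is the operator norm. The next lemma turns such hidden quantities into coordinates of the range, at the cost of one matrix each.

\smallskip
\begin{lemma}\label{readout}
Let $S\subseteq\IR^r$ be non-empty, compact and semialgebraic. Let $\psi:(0,1)\to(0,\infty)$ be continuous and strictly increasing, with graph defined over $\IQ$. There is a non-empty compact semialgebraic set $T\subseteq(0,1)^r$, defined over $\IQ$ if $S$ is, with the following property. Suppose that $k\ge2$, that $H_0,\dots,H_m$ is an anchored system, and that $K_1,\dots,K_r$ are positive semidefinite matrices with
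\begin{equation}\label{hyp}
\{(\|X^*K_jX\|)_{j=1}^r: X\hbox{ is a normalized solution}\}=\{(\psi(\tau_j))_{j=1}^r:\tau\in T\}.
\end{equation}
Then $S\times\{0\}$ is the joint rank-$k$ numerical range of $r+m$ Hermitian matrices. These are diagonal if all $H_i$ and $K_j$ are.
\end{lemma}

\smallskip
\begin{proof}
The map
$$\phi(\tau)=\frac{(\psi(\tau_1),\dots,\psi(\tau_r))}{1+\psi(\tau_1)+\dots+\psi(\tau_r)}$$
is a homeomorphism of $(0,1)^r$ onto an open set, and it is defined over $\IQ$. Choose $b\in\IQ^r$ and a rational $\epsilon>0$ so that this open set contains $b+\epsilon S$. Put $T=\phi^{-1}(b+\epsilon S)$.

Assume (\ref{hyp}). Since a solution exists, we can change the basis of the span so that $H_0$ is positive definite and $(c_0,\dots,c_m)=(1,0,\dots,0)$. Append to $X$ blocks $W_1,\dots,W_r$ of $k-1$ rows each, and put $R_j=X^*K_jX+W_j^*W_j$. Consider the system with the expressions
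$$X^*H_0X+R_1+\dots+R_r,\qquad R_1,\dots,R_r,\qquad X^*H_1X,\dots,X^*H_mX,$$
of which the first comes from a positive definite matrix. The matrices $W_j^*W_j$ are exactly the singular positive semidefinite matrices in $M_k$. So, for given $X$, one can choose $W_j$ to make $R_j$ scalar, and the scalar is necessarily $\|X^*K_jX\|$. In particular, $X=0$ forces $W_j=0$. By (\ref{homog}), the new system gives the range $\phi(T)\times\{0\}=(b+\epsilon S)\times\{0\}$. Finally, replace $A_j$ by $(A_j-b_jI)/\epsilon$ for $j\le r$.
\end{proof}

\section{Matrices with prescribed joint higher rank numerical ranges}

This section is devoted to the inverse problem. Note that a set is affinely isomorphic to a joint range exactly when, after some zero coordinates are appended, it equals one.

\smallskip
\begin{problem}\label{prob1}\rm
Given $k$, find all $S\subseteq\IR^r$ such that $S\times\{0\}=\Lambda_k(A_1,\dots,A_m)$ for some $m\ge r$ and some commuting Hermitian matrices $A_1,\dots,A_m$.
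\end{problem}

\smallskip
\begin{theorem}\label{main1}
Let $k\ge3$. A set $S\subseteq\IR^r$ has the property in Problem {\rm\ref{prob1}} if and only if it is compact and semialgebraic.
\end{theorem}

\smallskip
By Proposition \ref{necessary}, the condition $k\ge3$ cannot be relaxed. The proof needs a definition and three lemmas.

\smallskip
\begin{definition}\rm
A {\em frame system} consists of a finite set $\cV$ of {\em vertices} and equations
\begin{equation}\label{frame}
\sum_{v\in\cV}a_{\ell v}\,u_vu_v^*=I_{3L},\qquad \ell=1,\dots,N,
\end{equation}
with $a_{\ell v}\ge0$. We require that each vertex occurs in some equation, and that each equation has at least three nonzero terms. An {\em $L$-realization} is a family of $3L\times L$ matrices $u_v$ satisfying (\ref{frame}), and a {\em realization} is a $1$-realization. An equation with exactly three nonzero coefficients, all equal to $1$, is a {\em triple}. A {\em configuration} is a frame system consisting of triples. It is {\em connected} if any two triples are joined by a chain of triples in which neighbors share a vertex.
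\end{definition}

\smallskip
A triple $\{a,b,c\}$ says that $[u_a\ u_b\ u_c]$ is unitary. So a realization of a configuration assigns to the vertices lines in $\IC^3$ which are mutually orthogonal within each triple. We represent a line by any nonzero vector on it. Two further conditions can be imposed by adding vertices and triples.
\begin{itemize}
\item The condition $u\perp v$: add a triple $\{u,v,w\}$ with a new vertex $w$.
\item The condition $[u,v,w]$ that $u,v,w$ are linearly dependent: add a new vertex and require it to be orthogonal to all three.
\end{itemize}

\smallskip
\begin{lemma}\label{YuOh}
Take the triples $\{e_1,e_2,e_3\}$ and $\{e_i,g_i^+,g_i^-\}$ for $i=1,2,3$. Impose $[g_1^{s_1},g_2^{s_2},g_3^{s_3}]$ for the four choices of signs with $s_1s_2s_3=+1$. Then these nine vertices can be realized, and in every realization there are orthonormal coordinates in which $e_1,e_2,e_3$ is the standard basis and
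\begin{equation}\label{standard}
g_1^\pm=(0,1,\mp1),\qquad g_2^\pm=(\mp1,0,1),\qquad g_3^\pm=(1,\mp1,0).
\end{equation}
\end{lemma}

\begin{proof}
The vectors (\ref{standard}) satisfy the conditions. Conversely, in the basis $e_1,e_2,e_3$ choose unit vectors
$$g_1^+=(0,a_1,-b_1),\qquad g_2^+=(-b_2,0,a_2),\qquad g_3^+=(a_3,-b_3,0).$$
Their determinant is $a_1a_2a_3-b_1b_2b_3$. Put $y_i=|a_i|^2-|b_i|^2$. Passing from $g_i^+$ to $g_i^-$ interchanges $|a_i|$ and $|b_i|$. So the four conditions imply $\prod_i(1+s_iy_i)=\prod_i(1-s_iy_i)$, that is,
$$s_1y_1+s_2y_2+s_3y_3+y_1y_2y_3=0 .$$
Adding these four equations gives $y_1y_2y_3=0$, and then they give $y_1=y_2=y_3=0$. After a diagonal unitary change of coordinates, $g_1^+$ and $g_3^+$ are as in (\ref{standard}). The condition $[g_1^+,g_2^+,g_3^+]$ then determines $g_2^+$, and the triples determine the $g_i^-$.
\end{proof}

\smallskip
All configurations in the rest of this section contain the one in Lemma \ref{YuOh}, and we use the coordinates (\ref{standard}). A vertex {\em carries} $t\in\IC$ if its line is spanned by $(t,0,1)$. Thus $e_3$, $g_2^-$ and $g_2^+$ carry $0$, $1$ and $-1$.

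\smallskip
\begin{lemma}\label{arith}
Let $F_1,\dots,F_s$ be integer polynomials in $x_1,\dots,x_p$, and let $R$ be a positive integer. There is a connected configuration with distinct vertices $v_1,\dots,v_p$, different from $e_3$, such that the following hold.
\begin{itemize}
\item[\rm(a)] In each realization, $v_1,\dots,v_p$ carry the coordinates of a real common zero of the $F_i$.
\item[\rm(b)] Each common zero in $[-R,R]^p$ is obtained in this way.
\end{itemize}
The configuration can be written down in time polynomial in $p$, $\log R$, and the number of additions and multiplications used to compute the $F_i$ from $0,\pm1$ and the variables.
\end{lemma}

\smallskip
\begin{proof}
We proceed in three steps.

\smallskip\noindent
{\bf Step 1} (Arithmetic). Write $u\vee v$ for the span of $u$ and $v$. If $u\vee v$ and $u'\vee v'$ are distinct planes, then the conditions $[u,v,w]$ and $[u',v',w]$ hold exactly when the new vertex $w$ is their intersection. Let $d=g_3^+=(1,-1,0)$. For all $s,t\in\IC$,
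\begin{align*}
(0,t,1)&=((t,0,1)\vee d)\cap(e_2\vee e_3),\\
(s,t,1)&=((s,0,1)\vee e_2)\cap((0,t,1)\vee e_1),\\
(s+t,0,1)&=((s,t,1)\vee d)\cap(e_1\vee e_3),\\
(st,t,1)&=((s,1,1)\vee e_3)\cap((0,t,1)\vee e_1),\\
(st,0,1)&=((st,t,1)\vee e_2)\cap(e_1\vee e_3).
\end{align*}
In each line the two spans are distinct planes, whatever $s$ and $t$ are. So from vertices carrying $s$ and $t$ we obtain vertices carrying $s+t$ and $st$, without restricting $s$ and $t$. The condition $[(t,0,1),e_3,e_2]$ says that $t=0$. The condition $(t,1,1)\perp(1,-1-t,1)$ says that $\bar t=t$.

\smallskip\noindent
{\bf Step 2} (Inputs). A new vertex $v$ with $v\perp e_2$ either carries a number or equals $e_1$. We exclude the second case by a configuration from \cite{KS}. Add vertices $h_+\perp h_-$ and triples $\{h_\pm,a_\pm,b_\pm\}$, and require $a_\pm\perp v$ and $b_\pm\perp e_1$. If $v=e_1$, then $h_+=e_1=h_-$, which is impossible.

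We check that every real $t$ with $|t|\le1/3$ can still be carried by $v$. The function $t^2(1+y^2)^2+1-y^2$ of $y$ is positive at $0$ and negative at $\sqrt3$. Let $y$ be a zero and put $h_\pm=(t(1+y^2),\pm y,1)$, so that $h_+\perp h_-$. With $v=(t,0,1)$ we have
$$\langle e_1,v\rangle\|h_\pm\|^2=t(1+y^2)\big(t^2(1+y^2)+1\big)=\langle e_1,h_\pm\rangle\langle h_\pm,v\rangle .$$
Hence the orthogonal projections of $e_1$ and $v$ on $h_\pm^\perp$ are orthogonal to each other. So there is an orthonormal basis $a_\pm,b_\pm$ of $h_\pm^\perp$ with $a_\pm\perp v$ and $b_\pm\perp e_1$.

\smallskip\noindent
{\bf Step 3} Introduce inputs carrying $t_1,\dots,t_p$ as in Step 2. By Step 1, require them to be real, construct vertices $v_i$ carrying $x_i=3Rt_i$, construct vertices carrying $F_1(x),\dots,F_s(x)$, and require these values to be zero. Then (a) and (b) hold. Each operation adds a bounded number of triples and keeps the configuration connected.
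\end{proof}

\smallskip
To handle transcendental coefficients we need one more kind of equation. Let $0<c<1$, let $v$ be a vertex which carries a number in every realization, and let $z$ be a new vertex. A {\em pin} is the equation
\begin{equation}\label{pin}
G+u_zu_z^*=I_3,\qquad\hbox{where}\quad G=\frac{u_vu_v^*+u_{e_3}u_{e_3}^*}{1+c}+u_{e_2}u_{e_2}^* .
\end{equation}
If $\tau=|u_{e_3}^*u_v|$, then $G$ has the eigenvalues $1$ and $(1\pm\tau)/(1+c)$, and $(1-\tau)/(1+c)<1$. Hence for $k\ge3$ and $\mu\in\IR$,
\begin{equation}\label{pinfact}
\begin{array}{c}
\mu I_k-(G\oplus I_{k-3})\hbox{ is positive semidefinite of rank at most one}\\
\hbox{if and only if } \mu=1 \hbox{ and } \tau=c.
\end{array}
\end{equation}
In particular, the pin imposes exactly the condition $|u_{e_3}^*u_v|=c$.

\smallskip
\begin{lemma}\label{overlap}
Let $T\subseteq(0,1)^r$ be compact and semialgebraic. There is a frame system, made of a connected configuration and some pins, with vertices $v_1,\dots,v_r\ne e_3$ of the configuration such that
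$$T=\{(|u_{e_3}^*u_{v_1}|,\dots,|u_{e_3}^*u_{v_r}|):(u_v)\hbox{ is a realization}\}.$$
If $T$ is defined over $\IQ$, no pins are needed.
\end{lemma}

\smallskip
\begin{proof}
If $v$ carries the real number $x$, then $|u_{e_3}^*u_v|=(1+x^2)^{-1/2}$. Let $T'$ be the set of $x\in\IR^r$ for which $((1+x_j^2)^{-1/2})_j\in T$. This set is compact and semialgebraic. By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, a closed semialgebraic set over a real closed field is a finite union of sets defined by finitely many non-strict polynomial inequalities. So
$$T'=\bigcup_a\bigcap_b\{x:F_{ab}(\theta^0,x)\ge0\},$$
where the $F_{ab}$ are integer polynomials and $\theta^0$ is a list of real numbers. If $T$ is defined over $\IQ$, we apply the theorem over the real algebraic numbers, and the $\theta^0_i$ are then algebraic.

With variables $\theta$, $x$ and $y_{ab}$, consider the equations
$$y_{ab}^4=F_{ab}(\theta,x)^2\quad\hbox{for all }a,b,\qquad \prod_a\sum_b\big(y_{ab}^2-F_{ab}(\theta,x)\big)=0 .$$
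The first group says that $y_{ab}^2=|F_{ab}|$. So for $\theta=\theta^0$ the real solutions form a bounded set which projects onto $T'$.

It remains to force $\theta=\theta^0$. If $\theta^0_i$ is algebraic, it is the only root of some integer polynomial $f$ in some interval $[\alpha,\beta]$ with rational ends. Add the equations $f(\theta_i)=0$ and $(\theta_i-\alpha)(\beta-\theta_i)=w_i^2$ with a new variable $w_i$, and clear denominators. Otherwise, choose an integer $\gamma>|\theta_i^0|$ and add the equation $\theta_i=w_i^2-\gamma$. Apply Lemma \ref{arith} with $R$ large. In the transcendental case, pin the vertex carrying $w_i$ with $c=(1+\gamma+\theta_i^0)^{-1/2}$. The vertices carrying $x_1,\dots,x_r$ are as required.
\end{proof}

\smallskip
We are ready to solve Problem \ref{prob1}.

\smallskip
\begin{proof}[Theorem \ref{main1}]
Necessity follows from Proposition \ref{necessary}. The empty set occurs because $\Lambda_k(I_{k-1}\oplus0_{k-1})=\emptyset$. So let $S$ be non-empty, compact and semialgebraic. Take $T$ from Lemma \ref{readout} with $\psi(\tau)=1+\tau$, and take the frame system from Lemma \ref{overlap}. Let $X$ consist of one row $x_v$ for each vertex and a block $Z$ of $k-3$ rows. Consider the diagonal system
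\begin{equation}\label{fixedk}
\sum_va_{\ell v}x_v^*x_v+Z^*Z,\qquad \ell=1,\dots,N.
\end{equation}
The sum of these expressions comes from a positive definite matrix.

Let $X$ be a solution, with scalars $\mu_\ell$. The expression of a triple is $Y^*Y$ for a square matrix $Y$, so $\mu_\ell=\|x_v\|^2$ for each vertex $v$ of the triple. By connectedness, all triples have the same scalar $\mu$. If $\mu=0$, then $Z$ and the rows belonging to the configuration vanish. The expression of a pin is then $x_z^*x_z$, which can be scalar only if $x_z=0$. This contradicts $X\neq0$, so $\mu>0$.

After scaling $X$ and multiplying it on the right by a unitary matrix, we have $\mu=1$ and $Z=[0\ \ I_{k-3}]$. Then $x_v=[u_v^*\ \ 0]$ for a realization $(u_v)$ of the configuration. By (\ref{pinfact}), each pin also has the scalar $1$, and it is satisfied. Conversely, every realization of the frame system gives such a solution. So the system is anchored.

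Define the diagonal matrix $K_j$ by $X^*K_jX=x_{v_j}^*x_{v_j}+x_{e_3}^*x_{e_3}$. For a normalized solution, $\|X^*K_jX\|=1+|u_{e_3}^*u_{v_j}|$. Hence (\ref{hyp}) holds, and Lemma \ref{readout} completes the proof.
\end{proof}

\section{Solutions with a bounded number of matrices}

The proof of Theorem \ref{main1} uses one matrix for each equation of a frame system. One might therefore hope that the joint range of a few matrices still has a simple description.

\smallskip
\begin{problem}\label{prob2}\rm
Bound the number of matrices needed to realize $S\times\{0\}$, for a compact semialgebraic set $S\subseteq\IR^r$, when $k$ may depend on $S$.
\end{problem}

\smallskip
\begin{theorem}\label{main2}
Let $S\subseteq\IR^r$ be compact and semialgebraic.
\begin{itemize}
\item[\rm(a)] There are $k$ and Hermitian matrices with $\Lambda_k(A_1,\dots,A_{r+3})=S\times\{0\}$.
\item[\rm(b)] If $S$ is defined over $\IQ$, then there are $k$ and commuting Hermitian matrices with $\Lambda_k(A_1,\dots,A_{r+4})=S\times\{0\}$.
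\end{itemize}
\end{theorem}

\smallskip
The idea is to store all the vectors of a realization as the columns of one matrix $q$ with three rows, repeating a vector once for each equation in which it occurs. One condition on a spectrum will impose all the equations (\ref{frame}). A second condition will force the repeated columns to agree. The following two lemmas supply these conditions. The first is a block form of the classical secular equation.

For positive numbers $\omega_1,\dots,\omega_N$, the equation
\begin{equation}\label{secular}
\sum_{\ell=1}^N\frac{\omega_\ell}{t-\ell}=1
\end{equation}
has $N$ roots $\beta_1,\dots,\beta_N$, and $1<\beta_1<2<\beta_2<\dots<N<\beta_N$.

\smallskip
\begin{lemma}\label{interlace}
Let $\Pi_1,\dots,\Pi_N$ be orthogonal projections with sum $I$, let $A=\sum_\ell\ell\,\Pi_\ell$, and let $q$ be a matrix with $\rho$ rows. The following are equivalent.
\begin{itemize}
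\item[\rm(a)] $q\Pi_\ell q^*=\omega_\ell I_\rho$ for $\ell=1,\dots,N$.
\item[\rm(b)] Each $\beta_i$ is an eigenvalue of $A+q^*q$ of multiplicity $\rho$.
\end{itemize}
Moreover, the matrices $A+q^*q$ for which these conditions hold are all unitarily similar.
\end{lemma}

\smallskip
\begin{proof}
The matrix $\beta_iI-A$ is invertible. So the kernel of $\beta_iI-A-q^*q$ has the same dimension as that of $I_\rho-q(\beta_iI-A)^{-1}q^*$. Thus (b) says that
$$\sum_{\ell=1}^N\frac{q\Pi_\ell q^*}{\beta_i-\ell}=I_\rho,\qquad i=1,\dots,N.$$
The Cauchy matrix $(1/(\beta_i-\ell))$ is invertible, so these equations determine the matrices $q\Pi_\ell q^*$. By (\ref{secular}), the solution is the one in (a).

If $q$ and $q'$ both satisfy (a), then $q'=qU$ for a unitary $U$ commuting with all $\Pi_\ell$. Hence $A+q'^*q'=U^*(A+q^*q)U$.
\end{proof}

\smallskip
The second lemma is an equality case of Weyl's monotonicity theorem.

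\smallskip
\begin{lemma}\label{weyl}
Let $C$ and $D$ be Hermitian with $C-D$ positive semidefinite. Suppose that they have the same number of eigenvalues less than $t$. Then
$$\ker(C-tI)\subseteq\ker(D-tI)\cap\ker(C-D).$$
\end{lemma}

\begin{proof}
We may take $t=0$. Let $\mathcal N$ be the span of the eigenvectors of $C$ with negative eigenvalues, and let $0\ne\xi\in\ker C$. Since $D$ has only $\dim\mathcal N$ negative eigenvalues, there is a nonzero $\eta\in\mathcal N\oplus\IC\xi$ with $\eta^*D\eta\ge0$. Then $0\le\eta^*D\eta\le\eta^*C\eta\le0$. So $\eta$ is a multiple of $\xi$, and $\xi^*(C-D)\xi=0$. Hence $(C-D)\xi=0$ and $D\xi=0$.
\end{proof}

\smallskip
Now fix a frame system with $\cV=\{1,\dots,p\}$, and fix positive weights $\omega_\ell$ with sum $1$. A {\em flag} is a pair $(\ell,v)$ with $a_{\ell v}>0$. Let $\nu\ge p$ be the number of flags, and index the standard basis $\varepsilon_{\ell v}$ of $\IC^\nu$ by them. We use the following matrices in $M_\nu$.
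\begin{itemize}
\item $\Pi_\ell$ and $\Gamma_v$ are the coordinate projections onto the flags with first entry $\ell$ and with second entry $v$, respectively. Put $A=\sum_\ell\ell\,\Pi_\ell$ and $D=\sum_v2v\,\Gamma_v$.
\item $B$ is a Hermitian matrix unitarily similar to $A+q_0^*q_0$, where $q_0$ has three rows and $q_0\Pi_\ell q_0^*=\omega_\ell I_3$ for all $\ell$. Such a $q_0$ exists because ${\rm rank}\,\Pi_\ell\ge3$.
\item $P$ is the orthogonal projection onto the span of the $p$ mutually orthogonal vectors $\sum_\ell\sqrt{\omega_\ell a_{\ell v}}\,\varepsilon_{\ell v}$.
\item $C$ is a diagonal matrix unitarily similar to $D+P$. For each $v$, it has the eigenvalue $2v+1$ once and the eigenvalue $2v$ with multiplicity ${\rm rank}\,\Gamma_v-1$.
\end{itemize}

\smallskip
Let $k=2\nu+4$. Take blocks $X_1,X_2,X_3$ with $\nu$ rows each, and blocks $Z$, $Q$, $W$ with $k-\nu$, $3$, $p$ rows, respectively. {\em System I} does not use $X_3$, and consists of the four expressions
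\begin{equation}\label{sysI}
\begin{array}{c}
X_1^*X_1+Z^*Z,\qquad X_2^*X_2+Z^*Z,\\[2pt]
X_1^*AX_1+Q^*Q-X_2^*BX_2,\qquad Q^*Q+W^*W-X_1^*PX_1 .
\end{array}
\end{equation}
{\em System II} is defined when the frame system is a configuration. For it we take $B$ diagonal, and use the five expressions
\begin{equation}\label{sysII}
\begin{array}{c}
X_1^*X_1+Z^*Z,\qquad X_2^*X_2+Z^*Z,\qquad X_3^*X_3+Z^*Z,\\[2pt]
X_1^*AX_1+Q^*Q-X_2^*BX_2,\qquad X_1^*DX_1+Q^*Q+W^*W-X_3^*CX_3 .
\end{array}
\end{equation}
System II is diagonal. In both systems, a positive definite combination is obtained by adding to the last expression a large multiple of the sum of the expressions $X_i^*X_i+Z^*Z$.

For use in Section 5, we also tensor the matrices of these systems with $I_L$ and replace $k$ by $kL$. This multiplies the number of rows in each block by $L$. We keep the same letters for $A\otimes I_L$, $\Pi_\ell\otimes I_L$, and so on. For a $3L\times\nu L$ matrix $q$, let $q_{\ell v}$ be the $3L\times L$ block belonging to the flag $(\ell,v)$.

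\smallskip
\begin{proposition}\label{reduce}
For each $L$, Systems I and II are anchored. Every normalized solution can be multiplied on the right by a unitary matrix so that $X_1=[I\ \ 0]$ and $Q=[q\ \ 0]$, where
\begin{equation}\label{qform}
q_{\ell v}q_{\ell v}^*=\omega_\ell a_{\ell v}\,u_vu_v^*\qquad\hbox{for all flags }(\ell,v)
\end{equation}
and $(u_v)$ is an $L$-realization. Every $L$-realization arises in this way.
\end{proposition}

\smallskip
\begin{proof}
Consider a solution. The blocks $X_i$ and $Z$ together form a square matrix. So if $X_i^*X_i+Z^*Z=\mu I$, then $ZZ^*=\mu I$, and $\mu$ does not depend on $i$. If $\mu=0$, then all $X_i$ and $Z$ vanish. The last expression is then $Q^*Q+W^*W$, which has rank less than $kL$. Being scalar, it is zero, and so the solution is zero. Hence $\mu>0$.

Scale so that $\mu=1$. After a unitary change of the columns,
$$Z=[0\ \ I],\qquad X_i=[U_i\ \ 0],$$
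where the $U_i\in M_{\nu L}$ are unitary and $U_1=I$. The last two expressions have rank at most $(\nu+3+p)L<kL$, so both are zero. This proves that the systems are anchored. Compressing the last expression to the final $(k-\nu)L$ coordinates shows that $Q=[q\ \ 0]$ and $W=[w\ \ 0]$. We now have $A+q^*q=U_2^*BU_2$. By Lemma \ref{interlace},
\begin{equation}\label{tight}
q\Pi_\ell q^*=\omega_\ell I_{3L},\qquad \ell=1,\dots,N.
\end{equation}
We treat the two systems separately.

\smallskip\noindent
{\bf Case 1} In System I we have $q^*q+w^*w=P$, and therefore $q=qP$. By the definition of $P$, there are matrices $u_v$ with $q_{\ell v}=\sqrt{\omega_\ell a_{\ell v}}\,u_v$. So (\ref{qform}) holds, and (\ref{tight}) becomes (\ref{frame}).

\smallskip\noindent
{\bf Case 2} In System II we have $U_3^*CU_3=D+q^*q+w^*w$. Fix a vertex $v$ and let $d_v$ be the number of flags at $v$. Both $C$ and $D$ have exactly $L\sum_{v'<v}d_{v'}$ eigenvalues less than $2v$, and $C$ has the eigenvalue $2v$ with multiplicity $(d_v-1)L$. By Lemma \ref{weyl}, $q$ vanishes on a subspace of dimension $(d_v-1)L$ of the range of $\Gamma_v$. Hence
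$${\rm rank}(q\Gamma_v)\le L .$$
Each equation is a triple, so (\ref{tight}) says that the three blocks $\omega_\ell^{-1/2}q_{\ell v}$ with a given $\ell$ form a unitary matrix. In particular, $\omega_\ell^{-1}q_{\ell v}q_{\ell v}^*$ is an orthogonal projection of rank $L$. Its range lies in that of $q\Gamma_v$, so the two ranges are equal. The projection therefore does not depend on $\ell$. Write it as $u_vu_v^*$. Then (\ref{qform}) holds, and (\ref{tight}) becomes (\ref{frame}).

\smallskip
Conversely, given an $L$-realization, put $q_{\ell v}=\sqrt{\omega_\ell a_{\ell v}}\,u_v$. Then (\ref{tight}) holds, so Lemma \ref{interlace} provides a unitary $U_2$ with $A+q^*q=U_2^*BU_2$. Since the weights sum to $1$, we have $qq^*=I$. Also $q=qP$. Hence $P-q^*q$ is an orthogonal projection of rank at most $pL$, and we can write it as $w^*w$. Finally, choose a unitary $U_3$ with $U_3^*CU_3=D+P$. These matrices give a normalized solution of either system.
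\end{proof}

\smallskip
\begin{proof}[Theorem \ref{main2}]
We may assume that $S\ne\emptyset$. Take $T$ from Lemma \ref{readout} with
$$\psi(\tau)=1+\sqrt{(1+\tau)/(r+2)},$$
and take the frame system from Lemma \ref{overlap}. In (b) it is a configuration. For each of the vertices $e_3,v_1,\dots,v_r$ choose a triple containing it, and give the chosen triples the weight $1/(r+2)$. Repeating an equation if necessary, we may assume that some equation was not chosen. So the other weights can be taken positive with $\sum_\ell\omega_\ell=1$. Use System I for (a) and System II for (b), with $L=1$.

Let $\Delta_j$ be the coordinate projection onto the two flags formed by $e_3$ and $v_j$ with their chosen triples. Define the diagonal matrix $K_j$ by
$$X^*K_jX=Q^*Q+X_1^*\Delta_jX_1 .$$
Take a normalized solution as in Proposition \ref{reduce}. Since $qq^*=I_3$, the matrix $q^*q+\Delta_j$ has the same nonzero eigenvalues as
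$$\begin{pmatrix}I_3&q\Delta_j\\ \Delta_jq^*&\Delta_j\end{pmatrix}.$$
So its norm is $1+\|q\Delta_j\|$. By (\ref{qform}),
$$\|q\Delta_j\|^2=\frac{\|u_{e_3}u_{e_3}^*+u_{v_j}u_{v_j}^*\|}{r+2}=\frac{1+|u_{e_3}^*u_{v_j}|}{r+2}.$$
Thus (\ref{hyp}) holds. Apply Lemma \ref{readout}, with $m=3$ in (a) and $m=4$ in (b).
\end{proof}

\smallskip
\begin{example}\rm
Take $r=2$ in Theorem \ref{main2}(b), and pair the six Hermitian matrices. For every compact semialgebraic set $S\subseteq\IC$ defined over $\IQ$, we get commuting normal matrices $N_1,N_2,N_3$ and an integer $k$ with
$$\Lambda_k(N_1,N_2,N_3)=S\times\{(0,0)\}.$$
For instance, $S$ can be a circle, a hundred isolated points, or a disk with a hundred holes. The set $\Lambda_k(N_1)$ is a convex polygon in each case.
\end{example}

\section{Hardness and undecidability}

We turn to the direct problem. Write $\bA\otimes I_L=(A_1\otimes I_L,\dots,A_m\otimes I_L)$.

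\smallskip
\begin{problem}\label{prob3}\rm
Given $\bA$ and $k$, decide
\begin{itemize}
\item[(A)] whether $\Lambda_k(\bA)\neq\emptyset$;
\item[(B)] whether $\Lambda_{kL}(\bA\otimes I_L)\ne\emptyset$ for some positive integer $L$.
\end{itemize}
\end{problem}

\smallskip
Question (B) asks whether a channel, used alongside a noiseless channel of some dimension $L$, can multiply the number of transmitted dimensions by $k$. For one matrix, or two Hermitian matrices, (\ref{LS}) shows that (A) and (B) have the same answer. So both are decidable by Tarski's theorem. For one normal matrix with given eigenvalues, they are answered in polynomial time by the algorithm of \cite{GLPS}.

Recall that $\exists\IR$ is the class of problems reducible in polynomial time to deciding whether a system of integer polynomial equations has a real solution. It contains NP.

\smallskip
\begin{theorem}\label{main3}
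Question {\rm(A)} is $\exists\IR$-complete, and question {\rm(B)} is undecidable, for each of the following classes of inputs:
\begin{itemize}
\item[\rm(i)] an integer $k$ and three symmetric matrices with rational entries;
\item[\rm(ii)] an integer $k$ and two diagonal matrices with entries in $\IQ(i)$;
\item[\rm(iii)] $k=3$ and any number of diagonal matrices with rational entries.
\end{itemize}
\end{theorem}

\smallskip
We rely on two known results. The first is due to Abrahamsen, Adamaszek and Miltzow \cite{AAM}.

\smallskip\noindent
{\bf Fact 1} It is $\exists\IR$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.

\smallskip
A {\em quantum $3$-coloring} of a graph is a family of orthogonal projections $P_{g,c}\in M_L$, for some $L\ge1$, indexed by the vertices $g$ and the colors $c\in\mathbb Z/3$. It must satisfy $\sum_cP_{g,c}=I_L$ for each $g$, and $P_{g,c}P_{h,c}=0$ whenever $g$ and $h$ are adjacent. Slofstra \cite{Sl} proved that the existence of perfect finite-dimensional strategies for linear system games is undecidable. Combined with the reductions of Ji \cite{Ji} and Harris \cite{H}, this gives the following.

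\smallskip\noindent
{\bf Fact 2} No algorithm decides whether a finite graph has a quantum $3$-coloring.

\smallskip
\begin{lemma}\label{rational}
From a connected configuration one can compute, in polynomial time, an input $(k,\bA)$ in each of the three classes with the following property. For every $L$, the set $\Lambda_{kL}(\bA\otimes I_L)$ is non-empty if and only if the configuration has an $L$-realization.
\end{lemma}

\smallskip
\begin{proof}
Repeating a triple if necessary, we assume that $N\ge2$. In each case we apply (\ref{homog}), which commutes with tensoring by $I_L$.

(i) Use System I with $\omega_\ell=1/N$. Take $B=A+q_0^*q_0$, where $q_0=N^{-1/2}[I_3\ \cdots\ I_3]$ and the flags are ordered by $\ell$. Then $B$ and $P$ are rational. Let $H_1,\dots,H_4$ be the matrices of (\ref{sysI}), and put $H_0=\frac{25}{16}H_1+H_2+H_4$. On the block $X_1$, this matrix is
$$\tfrac{25}{16}I-P=\left(\tfrac54I-\tfrac12P\right)^2 .$$
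It is the identity on the blocks $X_2$, $Q$ and $W$. On the block $Z$ it is $\frac{41}{16}I$, and every $H_j$ is scalar there. So $H_0$ is positive definite, and the matrices $H_0^{-1/2}H_jH_0^{-1/2}$, $j=1,2,3$, are rational and symmetric. Proposition \ref{reduce} gives the claim.

(ii) Put $\beta_\ell=\ell+1/N$ and define the weights by
$$\prod_{\ell=1}^N\frac{t-\beta_\ell}{t-\ell}=1-\sum_{\ell=1}^N\frac{\omega_\ell}{t-\ell}.$$
Then $\omega_\ell=\frac1N\prod_{i\ne\ell}\frac{\beta_i-\ell}{i-\ell}>0$ and $\sum_\ell\omega_\ell=\sum_\ell(\beta_\ell-\ell)=1$. The $\beta_\ell$ are the roots of (\ref{secular}). Since $\nu=3N$, Lemma \ref{interlace} shows that the diagonal of $B$ consists of the $\beta_\ell$, each taken three times. So System II is rational and diagonal. It yields four rational diagonal matrices, which we combine into two complex ones. Again Proposition \ref{reduce} applies.

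(iii) Use (\ref{fixedk}) with $k=3$, taking for $H_0$ the sum of its matrices. After tensoring with $I_L$, each row $x_v$ becomes a block of $L$ rows. As in the proof of Theorem \ref{main1}, all triples have the same positive scalar. So the solutions are the multiples of the $L$-realizations, with $x_v=u_v^*$.
\end{proof}

\smallskip
\begin{proof}[Theorem \ref{main3}]
Question (A) lies in $\exists\IR$ by the definition of $\Lambda_k(\bA)$. For hardness, take a system as in Fact 1. For each variable $x$, add a new variable $x'$ and the equation $(2x-1)(2-x)=x'^2$. The enlarged system has a real solution exactly when the original one has a solution in $[1/2,2]$, and all its real solutions have coordinates in $[-2,2]$. Apply Lemma \ref{arith} with $R=2$, and then Lemma \ref{rational} with $L=1$.

For (B), it is enough in Fact 2 to consider connected graphs. Given such a graph, form the configuration with the triples
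$$\{(g,0),(g,1),(g,2)\}\qquad\hbox{and}\qquad\{(g,c),(h,c),(gh,c)\}$$
for all vertices $g$, edges $gh$ and colors $c$. It is connected. An $L$-realization gives the quantum $3$-coloring $P_{g,c}=u_{(g,c)}u_{(g,c)}^*$ in $M_{3L}$.

Conversely, given a quantum $3$-coloring in $M_L$, put
$$\tilde P_{g,c}=P_{g,c}\oplus P_{g,c+1}\oplus P_{g,c+2},\qquad \tilde P_{gh,c}=I_{3L}-\tilde P_{g,c}-\tilde P_{h,c}.$$
These are orthogonal projections of rank $L$ which sum to $I_{3L}$ on each triple. So they give an $L$-realization. By Lemma \ref{rational}, an algorithm for (B) would contradict Fact 2.
\end{proof}

\smallskip
A channel with one error operator is an isometry, and it needs no correction. The next case is already as hard as the general one.

\smallskip
\begin{corollary}
Consider channels with two error operators $E_1,E_2$, specified by the matrices $E_i^*E_j$ with entries in $\IQ(i)$. Deciding whether such a channel has a code of a given dimension $k$ is $\exists\IR$-complete. It is undecidable whether, for some $L$, the channel with error operators $E_1\otimes I_L$ and $E_2\otimes I_L$ has a code of dimension $kL$.
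\end{corollary}

\smallskip
\begin{proof}
Let $A_1,A_2,A_3$ be as in Theorem \ref{main3}(i). For a small rational $\epsilon>0$, the matrix
$$\begin{pmatrix}\frac12I+\epsilon A_1&\epsilon(A_2+iA_3)\\ \epsilon(A_2-iA_3)&\frac12I-\epsilon A_1\end{pmatrix}$$
is positive definite, so it equals $[E_1\ E_2]^*[E_1\ E_2]$ for some $E_1,E_2$. Then $E_1^*E_1+E_2^*E_2=I$, and the products $E_i^*E_j$ span the same space as $I,A_1,A_2,A_3$. Now use the Knill--Laflamme theorem and Theorem \ref{main3}.
\end{proof}

\smallskip
We close with the limits of these results. They do not settle Weaver's conjecture, since our examples have $n\le(k-1)(m+1)$ whenever the range is empty. They do reach up to the conjectured threshold. Adding a block $W$ of $k-1$ rows and the expression $W^*W$ to a system only appends a zero coordinate to the range. So Theorems \ref{main1} and \ref{main3}(iii) remain true for inputs with $n\ge(k-1-\epsilon)(m+1)$, for any fixed $\epsilon>0$. In contrast, the range of commuting Hermitian matrices is non-empty for $n>(k-1)(m+1)$ by Tverberg's theorem \cite{KLV}. We do not know whether Theorem \ref{main3} holds for three commuting Hermitian matrices, or whether the numbers $r+3$ and $r+4$ in Theorem \ref{main2} can be lowered.

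\end{document}
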